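# Handovers between lonely runners: an inverse theorem at three quarters of the conjectured bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lonely runner conjecture predicts that for any set $V$ of $n$ positive integers there is a time $t$ with $\|vt\|\ge 1/(n+1)$ for all $v\in V$. The union bound gives $1/(2n)$. We prove that the distance $(3/4-\varepsilon)/n$ is attained for a positive proportion of the time, unless a positive proportion of the speeds lie in a single progression $N,2N,3N,\dots$ of length $O_\varepsilon(n)$. For arbitrary speeds we give an elementary proof of the explicit bound $0.505/(n+2)$. We also obtain the constant $3/4$ for arbitrary starting positions, provided the speeds have a small GCD sum.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to the nearest integer. For a set $V$ of $n$ positive integers, put
$$\operatorname{ML}(V)=\max_{t}\min_{v\in V}\|vt\|.$$
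The lonely runner conjecture of Wills and Cusick states that $\operatorname{ML}(V)\ge 1/(n+1)$. Equality holds for $\{N,2N,\dots,nN\}$. The conjecture has been verified for $n\le14$; see [3] and its references.

The *shifted* conjecture replaces $vt$ by $vt+s_v$, with arbitrary starting positions $s_v$. Alcántara, Criado and Santos [2] proved it for $n=4$. Blanco, Criado and Santos [8] showed that it fails already for $n=5$, and Poliakova [13] showed that for large $n$ it fails by a constant factor.

For general $n$, the union bound gives $1/(2n)$ in both problems. In the unshifted problem, the known improvements are as follows.

* Chen, Chen–Cusick and Perarnau–Serra gained terms of order $n^{-2}$; see the survey [12].
* Tao [14] gained a term of order $\log n/(n\log\log n)^2$.
* Bedert [5] gained $n^{-5/3-o(1)}$.
* Hu and Jing very recently proved $\operatorname{ML}(V)\ge(1+c)/(2n)$ for an absolute constant $c>0$. I know their preprint only through Beker's account [6], which gives no value of $c$.

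Our main theorem closes half of the gap between the union bound and the conjecture, except for sets that share a positive proportion of their elements with a progression of the conjectured extremal type.

**Theorem A.** *For every $0<\varepsilon\le1/4$ there is a constant $C$ such that every set $V$ of $n\ge2$ positive integers satisfies at least one of the following.*

1. *The set of $t\in[0,1]$ with $\min_{v\in V}\|vt\|>(3/4-\varepsilon)/n$ has measure at least $\varepsilon^3/250$.*
2. *For some positive integer $N$, at least $n/C$ elements of $V$ lie in $\{N,2N,\dots,\lfloor Cn\rfloor N\}$.*

In the second case, Cauchy–Schwarz gives at least $n^3/(2C^5)$ solutions of $v_1+v_2=v_3+v_4$ in $V$, and Szemerédi's theorem gives long progressions in $V$. This proves the following.

**Corollary.** *As $n\to\infty$, we have $\operatorname{ML}(V)\ge(3/4-o(1))/n$ for sets with $o(n^3)$ additive quadruples. For each fixed $k$, the same holds for sets with no $k$-term arithmetic progression.*

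The second theorem has no hypothesis on the speeds. The existence of a constant-factor gain is due to Hu and Jing. We obtain the value $c=0.01-o(1)$ by a self-contained argument.

**Theorem B.** *Every set $V$ of $n$ positive integers satisfies $\operatorname{ML}(V)\ge \dfrac{0.505}{n+2}$.*

The third theorem covers the shifted problem and is also the first step towards Theorem A. Put
$$\sigma(v,w)=\frac{v+w}{\gcd(v,w)}.$$

**Theorem C.** *Let $n\ge2$ and $0<\varepsilon\le1/4$. Let $V$ be a set of at most $n$ positive integers with*
$$\frac1n\sum_{\substack{v,w\in V\\ v<w}}\frac1{\sigma(v,w)}\le\frac{\varepsilon^2}{10}.\tag{1}$$
*Then, for all real shifts $s_v$, the set*
$$\Omega=\{t\in\mathbb R/\mathbb Z:\ \|vt+s_v\|>(3/4-\varepsilon)/n\ \text{ for all }v\in V\}$$
*has measure at least $\varepsilon^3/125$. If all shifts are zero, the pairs with $\sigma(v,w)\le n$ may be omitted from (1).*

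For example, the left side of (1) is $O(1/\log n)$ when the speeds are pairwise coprime.

**Method and credit.** If no time is lonely, then whenever a runner leaves the neighbourhood of the origin, another runner must be there to take over. We bound the number of these handovers from above using only pairs of runners.

The count leading to $3/4$ is analogous to the bound $3/2$ of Aistleitner, Blomer and Radziwiłł [1] for the largest gap in a sequence with Poisson pair correlations; see also [4]. Section 4 adapts the concentration argument of Koukoulopoulos–Maynard [11] and Green–Walker [10]. Section 5 uses rational time translations that fix some of the runners, a device familiar from small cases of the conjecture [7].

## 2. Notation

Given $\delta<1/2$, let $B_v=\{t\in\mathbb R/\mathbb Z:\|vt+s_v\|\le\delta\}$. We say that $v$ *covers* the points of $B_v$. This set has measure $2\delta$. It consists of $v$ disjoint arcs of radius $r_v=\delta/v$, whose midpoints we call the *centres* of $v$. We lift arcs and centres periodically to $\mathbb R$ when convenient. Shifts are zero except in Lemma 1 and Section 3.

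For a pair of speeds $v,w$, we always write
$$g=\gcd(v,w),\qquad Z=\frac{g}{vw}.$$

**Lemma 1.** *Let $c$ run over the centres of $v$ in one period, and let $c'$ run over all centres of $w$ in $\mathbb R$. Then $c'-c$ takes each value in a certain coset of $Z\mathbb Z$ exactly $g$ times, and takes no other value. For zero shifts the coset is $Z\mathbb Z$.*

*Proof.* Write $v=ga$ and $w=gb$. Then $j'/w-j/v=(j'a-jb)Z$. For each integer $k$, the equation $j'a-jb=k$ has exactly $g$ solutions with $0\le j<v$. Shifts add a constant to every difference. ∎

## 3. Proof of Theorem C

We may assume $V\neq\varnothing$. Put
$$\delta_0=\frac{3/4-\varepsilon}{n},\qquad h=\frac{\varepsilon}{2n},\qquad \delta_1=\delta_0+h,$$
and choose $\delta$ uniformly at random in $(\delta_0,\delta_1)$.

Among the lifted arcs of all the $B_v$, keep those that are maximal under inclusion. List them as $\dots,I_k,I_{k+1},\dots$, with both endpoints strictly increasing. Summing over one period,
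$$1-|\Omega|\le\Big|\bigcup_vB_v\Big|=\sum_k|I_k\setminus I_{k+1}|.\tag{2}$$
Call $I_k$ *terminal* if it does not meet $I_{k+1}$. We bound the expected contributions of the two kinds of arcs separately.

**Non-terminal arcs.** For $H>0$, put
$$\ell_v=\min(2\delta_1/v,\,H),\qquad \theta_v=v\ell_v,\qquad \Theta=\sum_v\theta_v.$$
By continuity we can fix $H$ so that $\Theta=\min(1,2\delta_1|V|)$.

Suppose $I_k$ belongs to $v$, the next arc belongs to $w$, and their intersection is an interval of length $x\ge0$. Then $w\ne v$, and
$$|I_k\setminus I_{k+1}|=|I_k|-x\le(2\delta_1/v-\ell_v)+(\ell_v-x)_+ .\tag{3}$$
The first terms on the right sum to at most $2\delta_1|V|-\Theta$.

If the second term is nonzero, then $x<\ell_v\le H$. Also $x<2\delta_1/w$, since the arcs are not nested. Hence $x<\lambda$, where $\lambda=\min(\ell_v,\ell_w)$.

The overlap $x$ equals $\delta(1/v+1/w)$ minus the distance between the centres. By Lemma 1, the second terms belonging to the ordered pair $(v,w)$ sum to at most
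$$T_{vw}(\delta)=g\sum_{x}(\ell_v-x).$$
Here $x$ runs over the points of $[0,\lambda)$ in the coset $\delta(1/v+1/w)+\gamma_{vw}+Z\mathbb Z$, where $\gamma_{vw}$ does not depend on $\delta$.

The function $T_{vw}$ is nonnegative and has period $1/\sigma(v,w)$. Its mean over a period is
$$\frac gZ\int_0^\lambda(\ell_v-x)\,dx=vw\big(\ell_v\lambda-\lambda^2/2\big).$$
The means of $T_{vw}$ and $T_{wv}$ therefore add up to
$$vw\,\lambda(\ell_v+\ell_w-\lambda)=\theta_v\theta_w .$$
This identity holds whatever the ratio of the two speeds. Since $\delta$ ranges over an interval of length $h$,
$$\mathbb E\,(T_{vw}+T_{wv})\le\theta_v\theta_w\Big(1+\frac1{h\,\sigma(v,w)}\Big).$$

Now use $\theta_v\le 3/(2n)$, the bound $2\delta_1|V|\le 3/2-\varepsilon$, and (1). The non-terminal arcs contribute, in expectation, at most
$$2\delta_1|V|-\Theta+\frac{\Theta^2}2+\frac{9}{4n^2h}\sum_{v<w}\frac1{\sigma(v,w)}\le(1-\varepsilon)+0.45\,\varepsilon.\tag{4}$$

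If the shifts are zero, two intersecting non-nested arcs have centres at distance at least $Z$ and at most $\delta(1/v+1/w)$. This forces $\sigma(v,w)\ge1/\delta>n$. In that case the pairs with $\sigma(v,w)\le n$ never occur in (3), and they can be omitted from (4).

**Terminal arcs.** Terminal arcs are pairwise disjoint. The right endpoint of a terminal arc lies in $\Omega$, because the points just to its right are uncovered and $\delta>\delta_0$.

Put $\eta=\varepsilon^2/18$. For a centre $c$ of $v$, let $J=[c-\delta_1/v,\,c+\delta_1/v]$. Call $(v,c)$ *heavy* if $|J\cap\Omega|>\eta|J|$.

Every finite family of arcs has a subfamily with the same union that covers no point more than twice. So the heavy arcs $J$ have union of measure at most $2|\Omega|/\eta$. This also bounds the total length of the heavy terminal arcs.

If $(v,c)$ is not heavy, then $c+\delta/v\in\Omega$ with probability at most $2\eta\delta_1/h\le3\eta/\varepsilon$. All the arcs $J$ together have length at most $3/2$. Hence the terminal arcs contribute, in expectation, at most
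$$\frac{2|\Omega|}{\eta}+\frac{9\eta}{2\varepsilon}=\frac{36|\Omega|}{\varepsilon^2}+\frac\varepsilon4.\tag{5}$$

Combining (2), (4) and (5) gives $0.3\,\varepsilon\le37|\Omega|/\varepsilon^2$. Thus $|\Omega|\ge\varepsilon^3/125$. ∎

## 4. Proof of Theorem A

We use two published results.

**Theorem GW** (Green–Walker [10, Theorem 1.1], in weakened form). *There is an absolute constant $C_0$ with the following property. Let $1\le D\le\min(X,Y)$ and $0<\eta\le1$. Let $A\subset[X,2X]$ and $B\subset[Y,2Y]$ be sets of integers such that $\gcd(a,b)\ge D$ for at least $\eta|A||B|$ pairs in $A\times B$. Then $|A||B|\le C_0\eta^{-3}XY/D^2$.*

**Theorem E** (Erdős [9]). *The density of the integers that have a divisor in $(Y,2Y]$ tends to $0$ as $Y\to\infty$.*

For a positive fraction $x/y$ in lowest terms, put
$$\operatorname{ht}(x/y)=xy=\prod_pp^{|\nu_p(x/y)|},$$
where $\nu_p$ is the $p$-adic valuation. Call a nonempty finite set of positive integers *dyadic* if its maximum is at most twice its minimum. Let $E_T(A,B)$ be the number of pairs $(v,w)\in A\times B$ with $\operatorname{ht}(v/w)\le T$.

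**Lemma 2.** *For dyadic sets $A,B$, we have $E_T(A,B)\ll(|A||B|)^{2/3}T^{1/3}$.*

*Proof.* We may assume $E_T(A,B)>0$. Let $X=\min A$ and $Y=\min B$, and let $D_0$ be the least gcd of a counted pair. Since $\operatorname{ht}(v/w)=vw/\gcd(v,w)^2$, we have $XY/D_0^2\le T$. Apply Theorem GW with $D=\max(1,D_0/2)\le\min(X,Y)$ and $\eta=E_T(A,B)/(|A||B|)$. ∎

**Proposition 3.** *For every $K\ge1$ there is $\kappa>0$ with the following property. Suppose that $|V|\le n$, and that at least $n^2/K$ pairs $v<w$ in $V$ have $\sigma(v,w)\le Kn$. Then there are a positive integer $N$ and reals $X,Y\ge1$, with $XY\le2Kn$, such that at least $\kappa n$ elements of $V$ have the form $Nx/y$ with coprime positive integers $x\le X$ and $y\le Y$.*

*Proof.* All constants in this proof may depend on $K$.

*Step 1: dyadic pieces.* Let $V_i=V\cap[2^i,2^{i+1})$, and let $e_{ij}$ count the pairs in $V_i\times V_j$ with $\sigma\le Kn$. Such a pair satisfies
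$$\operatorname{ht}(v/w)\le K^2n^2\,\frac{\min(v,w)}{\max(v,w)}\le K^2n^2\,2^{1-|i-j|}.$$
Lemma 2 and Cauchy–Schwarz give
$$\sum_{i,j}e_{ij}^{3/4}\ll n^{1/2}\sum_{i,j}\sqrt{|V_i||V_j|}\;2^{-|i-j|/4}\ll n^{3/2}.$$
Since $\sum e_{ij}\gg n^2$, some $e_{ij}$ is $\gg n^2$. Fix the corresponding two pieces.

*Step 2: an extremal pair of subsets.* Put $T=K^2n^2$. Choose nonempty subsets $A$ and $B$ of the two pieces so as to maximize
$$\Phi=\frac{E_T(A,B)}{(|A||B|)^{2/3}}.$$
Then $\Phi\gg n^{2/3}$. Since $E_T(A,B)\le|A||B|$, we also have $E_T(A,B)\ge\Phi^3\gg n^2$.

Call the pairs counted by $E_T(A,B)$ *edges*. Let $\mu$, $\alpha$ and $\beta$ be the uniform probability measures on the edges, on $A$ and on $B$. By maximality, all $A'\subset A$ and $B'\subset B$ satisfy
$$\mu(A'\times B')\le\big(\alpha(A')\beta(B')\big)^{2/3}.\tag{6}$$
Applying (6) to complements, and using $(1-s)^{2/3}\le1-2s/3$, gives
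$$\mu(A'\times B)\ge\tfrac23\alpha(A'),\qquad \mu(A\times B')\ge\tfrac23\beta(B').\tag{7}$$

Let $\mathcal P$ be a finite set of primes. Suppose that, for each $p\in\mathcal P$, the valuation $\nu_p$ equals $i_p$ on $A'$ and $j_p$ on $B'$. Dividing out these prime powers divides every $\operatorname{ht}(v/w)$ by $\prod p^{|i_p-j_p|}$. So Lemma 2 and $\Phi\gg T^{1/3}$ give
$$\mu(A'\times B')\le C_1\big(\alpha(A')\beta(B')\big)^{2/3}\prod_{p\in\mathcal P}p^{-|i_p-j_p|/3},\tag{8}$$
where $C_1$ depends only on $K$.

*Step 3: large primes.* Fix a prime $p$. Let $A_i$ and $B_i$ be the subsets on which $\nu_p=i$, with measures $\alpha_i$ and $\beta_i$. Put $\zeta_p=10C_1p^{-1/3}$, so that $C_1\sum_{l\ne0}p^{-|l|/3}\le\zeta_p$.

By (8) and Cauchy–Schwarz, the edges whose ends have different valuations have measure at most $\zeta_p$. Let $k=k_p$ maximize $\alpha_k\beta_k$. By (6),
$$1-\zeta_p\le\sum_i(\alpha_i\beta_i)^{2/3}\le(\alpha_k\beta_k)^{1/6}.$$
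Assume $\zeta_p\le1/162$. Then $s=\max(1-\alpha_k,1-\beta_k)$ is at most $1/27$.

By symmetry, suppose $s=1-\alpha_k$. Using (7), then (8) and (6),
$$\tfrac23s\le\mu\big((A\setminus A_k)\times B_k\big)+\mu\big((A\setminus A_k)\times(B\setminus B_k)\big)\le\zeta_ps^{2/3}+s^{4/3}\le\zeta_ps^{2/3}+\tfrac13s .$$
Hence $s\le(3\zeta_p)^3$. By (6), the edges with neither end of valuation $k_p$ have measure at most $(3\zeta_p)^4\ll p^{-4/3}$.

These bounds are summable. We can therefore choose $p_0=p_0(K)$ so that at least half of the edges are *regular*, meaning that for every $p>p_0$ at least one end has valuation $k_p$.

*Step 4: small primes.* Partition $A$ and $B$ according to their valuation vectors $\mathbf i,\mathbf j$ at the primes $p\le p_0$. Let $\mu_{\mathbf{ij}}$ be the measure of the regular edges in the corresponding cell. By (8) and Cauchy–Schwarz,
$$\sum_{\mathbf i,\mathbf j}\mu_{\mathbf{ij}}^{3/4}\le C_1^{3/4}\prod_{p\le p_0}\sum_{l\in\mathbb Z}p^{-|l|/4}\ll1 .$$
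Since $\sum\mu_{\mathbf{ij}}\ge1/2$, some cell contains $\gg n^2$ regular edges. For this cell, put
$$N=\prod_{p\le p_0}p^{i_p}\prod_{p>p_0}p^{k_p}.$$
The product is finite, because $k_p=0$ if $p$ divides no speed.

For each regular edge $(v,w)$ in the cell and each prime, at least one end has the same valuation as $N$. Therefore
$$\operatorname{ht}(v/N)\operatorname{ht}(w/N)=\operatorname{ht}(v/w)\le K^2n^2.$$
So each of these edges has an end $u$ with $\operatorname{ht}(u/N)\le Kn$. It follows that one of $A,B$ contains $\gg n$ such elements $u$.

Write $u/N=x/y$ in lowest terms. These fractions lie in some interval $[\xi,2\xi]$ and have $xy\le Kn$. We may therefore take $X=\sqrt{2\xi Kn}$ and $Y=\sqrt{Kn/\xi}$. ∎

To finish, we show that a piece with large $Y$ covers almost nothing.

*Proof of Theorem A.* Put $\delta=(3/4-\varepsilon)/n$ and $K=15/\varepsilon^2$, and take $\kappa$ from Proposition 3. Fix $0<\eta<1$ with $8K\eta\le\kappa\varepsilon^3/250$. By Theorem E, applied to boundedly many dyadic intervals, there is $Y_0$ such that for all $Y>Y_0$ the integers with a divisor in $(\eta Y,Y]$ have density at most $\eta$.

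Keeping $n$ fixed, repeatedly remove from $V$ a piece supplied by Proposition 3, for as long as its hypothesis holds. At most $1/\kappa$ pieces are removed. The remaining set $V_0$ satisfies
$$\frac1n\sum_{\substack{v<w\text{ in }V_0\\ \sigma(v,w)>n}}\frac1{\sigma(v,w)}\le\frac1n\Big(\frac{n^2}{K}\cdot\frac1n+\frac{n^2}2\cdot\frac1{Kn}\Big)=\frac{\varepsilon^2}{10}.$$
By Theorem C, the speeds in $V_0$ leave uncovered a set of measure at least $\varepsilon^3/125$.

Suppose some removed piece has $Y\le Y_0$. Then at least $\kappa n/Y_0$ of its elements have the same denominator $y$, and this $y$ divides $N$. These elements have the form $(N/y)x$ with $x\le2Kn$. So alternative 2 holds with $C=\max(2K,Y_0/\kappa)$.

Otherwise every removed piece has $Y>Y_0$. Consider one such piece.

* Its elements with $y\le\eta Y$ number at most $\eta XY$. They cover measure at most $2\delta\eta XY$.
* Fix $x$, and consider its elements $Nx/y$ with $y>\eta Y$. Their arcs have length at most $2\delta Y/(Nx)$. They are centred at points $k/(Nx)$ for which $k$ has a divisor in $(\eta Y,Y]$. Their union therefore has density at most $2\delta\eta Y$ in $\mathbb R$.

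Summing over $x\le X$, the piece covers measure at most $4\delta\eta XY\le8K\eta$. All removed pieces together cover at most $\varepsilon^3/250$, so alternative 1 holds. ∎

## 5. Proof of Theorem B

For $n\le200$, the theorem follows from the union bound. For larger $n$, add at most two speeds. It then suffices to prove that
$$\operatorname{ML}(V)>\frac{1.01}{2n}\qquad\text{when }n\ge201\text{ and }3\mid n.$$

Suppose instead that the sets $B_v$ cover the circle for $\delta=1.01/(2n)$. Give each speed *mass* $m=2\delta<0.0051$, and each pair of speeds mass $m^2$. The total mass of $V$ is $1.01$. Put
$$d(v,w)=1-\frac{\min(v,w)}{\max(v,w)}.$$
This satisfies the triangle inequality.

### 5.1 Two estimates for pairs

Write $\langle y\rangle_z\in[0,z)$ for $y$ reduced modulo $z$. If $\xi$ is uniform on an interval $[0,\ell]$ and $y\ge0$, then
$$\mathbb E\langle\xi\rangle_z\le\mathbb E\langle y+\xi\rangle_z\le y+\mathbb E\langle\xi\rangle_z.\tag{9}$$
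The second inequality holds pointwise. For the first, discard whole periods and note that, among subsets of $[0,z)$ of a given measure, the initial interval has the least mean.

Fix a speed $v$. Choose one of its centres $c$ uniformly, choose $t$ uniformly in $(c,c+r_v)$, and put $t^+=t+r_v$. Then $t^+\notin B_v$. Define
$$P(v,w)=\begin{cases}\mathbb P(t^+\in B_w,\ t\notin B_w)&\text{if }w<v,\\ \mathbb P(t^+\in B_w)&\text{if }w>v.\end{cases}$$

**Lemma 4.**

(a) *If $w<v$, then $P(v,w)\le m\big(1-d(v,w)/2\big)$. If in addition $v\ge7w$ or $\delta\sigma(v,w)\ge6/5$, then $P(v,w)\le4m/7$.*

(b) *If $w>v$, then $P(v,w)\le m\big(1+d(v,w)\big)$.*

*Proof.* By Lemma 1, each point $c+kZ$ is a centre of $w$ with probability $g/v=wZ$, and $w$ has no other centres.

(a) Put $D=r_v+r_w\ge2r_v$. The event requires an arc of $w$ with left endpoint in $(t,t^+]$. For an arc centred at $c+y$, this has probability
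$$(1-|y-D|/r_v)_+\le(1-2|y/D-1|)_+.$$
Hence $P(v,w)\le wD\,\chi(Z/D)$, where
$$\chi(z)=z\sum_k(1-2|kz-1|)_+ .$$
Here $wD=m(1-d(v,w)/2)$ and $Z/D=1/(\delta\sigma(v,w))$. Also $wD\le 4m/7$ when $v\ge7w$. It therefore suffices to show that $\chi\le1$ always, and that $\chi(z)\le4/7$ for $z\le5/6$.

* If $z\ge3/4$, then $\chi(z)=z(1-2|z-1|)_+\le1$. This is at most $5/9$ when $z\le5/6$.
* If $3/8\le z\le3/4$, then $\chi(z)=2z(1-z)\le1/2$.
* If $z\le3/8$, note that $\chi(z)$ is the integral of the linear interpolant, on $z\mathbb Z$, of
$$(1-2|y-1|)_+=2(y-\tfrac12)_+-4(y-1)_++2(y-\tfrac32)_+ .$$
Interpolating a function $(y-y_0)_+$ adds an area between $0$ and $z^2/8$. So $\chi(z)\le\frac12+\frac{z^2}2<\frac47$.

(b) Let $Y=r_v-r_w+\xi$, with $\xi$ uniform on $[0,2r_w]$. Then
$$\big|[r_v,2r_v]\cap[kZ-r_w,kZ+r_w]\big|=2r_w\,\mathbb P(Y<kZ\le Y+r_v).$$
Also
$$Z\cdot\#\{k:Y<kZ\le Y+r_v\}=r_v+\langle Y\rangle_Z-\langle Y+r_v\rangle_Z .$$
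By (9), the last expression has mean at most $2r_v-r_w$. Hence
$$P(v,w)\le\frac{2wr_w}{r_v}(2r_v-r_w)=m\big(1+d(v,w)\big).\qquad∎$$

**Lemma 5.** *Suppose that the prime power $p^k$ divides neither $v$ nor $w$, where $v=w$ is allowed. Let $i$ be a uniformly random unit modulo $p^k$. Then*
$$\mathbb E\,\big|B_v\cap(B_w-i/p^k)\big|\le m^2\Big(1+\frac{d(v,w)}{p-1}\Big).$$

*Proof.* By symmetry assume $v\le w$. Let $Y=r_v-r_w+\xi$ as above. Arcs of $v$ and $w$ whose centres differ by $y$ intersect in length $2r_w\,\mathbb P(Y\ge|y|)$.

Put $e=k-\nu_p(\operatorname{lcm}(v,w))\ge1$ and $z=Z/p^e$. Modulo $Z$, the shift $i/p^k$ is uniform on the points $jz$ with $p\nmid j$. We have $g/\varphi(p^e)=vw\,pz/(p-1)$, where $\varphi$ is Euler's function. By Lemma 1, the expectation in question equals
$$\frac{4vw\,r_w}{p-1}\;\mathbb E\Big[pz\Big(\Big\lfloor\frac Yz\Big\rfloor-\Big\lfloor\frac Y{pz}\Big\rfloor\Big)\Big]
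=\frac{4vw\,r_w}{p-1}\;\mathbb E\big[(p-1)Y+\langle Y\rangle_{pz}-\langle pY\rangle_{pz}\big].$$

The law of $pY$ is a mixture of $p$ nonnegative translates of the law of $\xi$. So (9) gives
$$\mathbb E\langle Y\rangle_{pz}-\mathbb E\langle pY\rangle_{pz}\le r_v-r_w=r_v\,d(v,w).$$
Finally, $\mathbb EY=r_v$ and $4vw\,r_vr_w=m^2$. ∎

### 5.2 Most speeds are close together

Let $V^+$ be the fastest third of $V$, and let $V^-$ be the rest. Their masses are $\tau=1.01/3$ and $2\tau$. Put $u=\max V^-$ and $d_v=d(u,v)$, and define
$$S=\sum_{w\in V^-}m\,d_w,\qquad F=\sum_{v\in V^+}m\,d_v,\qquad \Gamma=\sum_{v\in V^+}\sum_{w\in V^-}m\big(m-P(v,w)\big).$$
Every term of $\Gamma$ is nonnegative by Lemma 4(a).

In the experiment defining $P(v,\cdot)$, let $\pi_v$ be the probability that no speed smaller than $v$ covers $t$. By the symmetry $t\mapsto-t$,
$$m\pi_v=\Big|B_v\setminus\bigcup_{w<v}B_w\Big|.$$
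These measures sum to $1$, so $\sum_{v\in V^+}m\pi_v\ge1-2\tau=\tau-0.01$. Since $t^+$ is covered by a speed other than $v$, we also have $\pi_v\le\sum_{w\ne v}P(v,w)$.

For $v<w$ in $V^+$, Lemma 4 gives
$$P(v,w)+P(w,v)\le m\big(2+d(v,w)/2\big)\le m(2+d_w/2).$$
Hence $\tau-0.01\le1.01\,\tau-\Gamma+\tau F/2$. That is,
$$\Gamma\le0.01(1+\tau)+\tau F/2.\tag{10}$$
We will contradict this inequality.

For $v\in V^+$ and $w\in V^-$, we have $d(v,w)=d_v+d_w-d_vd_w$. Lemma 4(a) therefore gives $2\Gamma\ge\tau S+2\tau F-SF$. Together with (10), this yields
$$(\tau-S)(\tau-F)\ge\tau^2-0.02(1+\tau)>0.2942^2.$$
Both factors are positive, because $F<\tau$. By the AM–GM inequality,
$$S+F<2\tau-2(0.2942)<0.085.\tag{11}$$

### 5.3 Most speeds have a common divisor and share little else

Fix a prime power $p^k$. Let $W$ be the set of speeds not divisible by $p^k$, and let $\beta$ be its mass. The times not covered by $V\setminus W$ form a set of measure at least $\beta-0.01$, and this set is invariant under translation by $1/p^k$. For each such time $t$, both $t$ and $t+i/p^k$ are covered by $W$.

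Lemma 5, the triangle inequality for $d$, and (11) now give
$$\beta-0.01\le\beta^2+\eta_p\beta,\qquad\text{where }\eta_p=\frac{0.17}{p-1}.$$
Thus $\beta(1-\eta_p-\beta)\le0.01$. The two factors sum to at least $0.83$, so one of them is at most $0.0123$.

Let $k_p\ge0$ be the largest $k$ for which the speeds not divisible by $p^k$ have mass at most $0.0123$. Put $N=\prod_pp^{k_p}$. Applying the preceding alternative with $k=k_p+1$ gives
$$\operatorname{mass}\{v:\nu_p(v)>k_p\}\le0.0223+\eta_p.\tag{12}$$

Let $R$ be the set of speeds not divisible by $N$. We claim that
$$\operatorname{mass}(R)<0.021.\tag{13}$$

To see this, let $v\in R$ and choose $p$ with $p^{k_p}\nmid v$. If $t$ is covered by $v$ alone, then $t+i/p^{k_p}$ must be covered by a speed not divisible by $p^{k_p}$. By Lemma 5, such times $t$ have measure at most $2(0.0123)m=0.0246\,m$.

Let $M(t)\ge1$ be the number of speeds covering $t$. Then
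$$0.9754\operatorname{mass}(R)\le\int M\,\mathbf 1_{M\ge2}\le2\int(M-1)=0.02,$$
which proves (13).

The set $V^-\setminus R$ consists of $n'$ distinct multiples of $N$, all at most $u$. Here $mn'\ge0.652$ and $m(n'-1)\ge0.646$. Therefore $S\ge m\frac Nu\binom{n'}2$, and (11) gives
$$\frac{\delta u}N\ge\frac{0.652\cdot0.646}{4\cdot0.085}>\frac65 .$$
In other words,
$$G:=\frac{5\delta u}{6N}>1.\tag{14}$$

### 5.4 Too few pairs can hand over efficiently

Call a pair $(v,w)\in V^+\times V^-$ *efficient* if $P(v,w)>4m/7$. By Lemma 4(a), an efficient pair satisfies
$$v<7u\qquad\text{and}\qquad\gcd(v,w)>\tfrac56\delta(v+w)>GN.$$

The pairs that meet $R$ have mass at most $2\tau(0.021)<0.015$. For the other pairs, put
$$U=\{v/N:\ v\in V\setminus R,\ v\le7u\},\qquad q_e=m\cdot\#\{x\in U:e\mid x\}.$$
An efficient pair avoiding $R$ has $v/N,\,w/N\in U$ and $\gcd(v/N,w/N)>G>1$. By the AM–GM inequality, those for which $e$ divides this gcd have mass at most $q_e^2/4$.

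**Small primes.** There are 25 primes below 100. By (12) and Minkowski's inequality,
$$\sum_{p<100}q_p^2\le\Big(5(0.0223)+0.17\sqrt{1+\pi^2/24}\Big)^2<0.1 .$$
So the efficient pairs for which $\gcd(v/N,w/N)$ has a prime factor below 100 have mass less than $0.025$.

**Large primes.** Put
$$\Sigma=\sum_{p>100}\sum_{k\ge1}q_{p^k}^2\log p,\qquad \Lambda=\log\max(G,100).$$
Every remaining efficient pair has $\log\gcd(v/N,w/N)\ge\Lambda$, and this gcd has only prime factors above 100. These pairs therefore have mass at most $\Sigma/(4\Lambda)$. We show that $\Sigma/\Lambda<0.36$.

By (12), we have $q_{p^k}\le q_p\le q:=0.024$ for $p>100$. Define the multiplicative function
$$f(x)=\prod_{\substack{p>100,\ k\ge1\\ p^k\mid x}}p^{\,q_{p^k}/(3q)}.$$
Write $f(x)=\sum_{e\mid x}f_0(e)$, with $f_0$ multiplicative. Then $f_0$ vanishes on positive powers of primes below 100. For $p>100$, convexity gives
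$$0\le f_0(p^k)\le p^{(k-1)/3}\,\frac{q_p}{q}\,(p^{1/3}-1),\qquad\text{and so}\qquad\sum_{k\ge1}\frac{f_0(p^k)}{p^k}\le\frac{q_p}{q}\,p^{-2/3}.$$
Consequently
$$\sum_{x\in U}f(x)\le\frac{7u}N\sum_e\frac{f_0(e)}e\le\frac{7u}{N}\exp\Big(\frac1q\sum_{p>100}q_pp^{-2/3}\Big).$$

We have $0.652\le m|U|\le1.01$, and so $7u/(N|U|)\le26G$ by (14). Also $\sum_{x\in U}m\log f(x)=\Sigma/(3q)$. Jensen's inequality now gives
$$\Sigma\le3.03\,q\log(26G)+3.03\sum_{p>100}q_pp^{-2/3}.\tag{15}$$

Apply Cauchy–Schwarz to the last sum, using
$$\sum_{p>100}q_p^2\le\frac{\Sigma}{\log100},\qquad\sum_{p>100}p^{-4/3}\le\frac12\int_{99}^\infty x^{-4/3}\,dx<0.325 .$$
Put $y=\Sigma/\Lambda$ and divide (15) by $\Lambda$. Since $\Lambda\ge\log100$ and $\log(26G)\le1.71\Lambda$, we obtain
$$y\le0.125+0.38\sqrt y .$$
Hence $y<0.36$, as claimed.

**Conclusion.** The efficient pairs have total mass less than $0.015+0.025+0.09=0.13$. The whole of $V^+\times V^-$ has mass $2\tau^2>0.226$. Therefore
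$$\Gamma>\tfrac37(0.226-0.13)>0.041.$$
But (10) and (11) give $\Gamma<0.028$. This contradiction proves Theorem B. ∎

## 6. What remains open

The conjecture itself is not proved here. We do not reach $3/4$ in alternative 2 of Theorem A, where a positive proportion of pairs can have $\sigma(v,w)$ of order $n$ and the error term in (4) is no longer small. The constant in Theorem B has not been optimized. For arbitrary shifts, pairs with small $\sigma(v,w)$ can also hand over to each other, and we do not know whether hypothesis (1) can be removed from Theorem C.
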